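\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\BXX}{\overline{\XX}}
\newcommand{\BX}{\overline{X}}
\newcommand{\BY}{\overline{Y}}
\newcommand{\BN}{\overline{N}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\qu}{/\!\!/}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\ChO}{\overline{\Ch}{}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

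\title{Rational cycles and motives of\\ generically split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a generically split projective homogeneous variety under a
semisimple group $G$ of inner type. By a theorem of Petrov, Semenov and
Zainoulline, the Chow motive of $X$ modulo $p$ is a sum of twists of one
indecomposable motive, whose Poincar\'e polynomial is an explicit product
determined by the $J$-invariant of $G$. We give a short proof of this
theorem. It rests on the observation that the Chow group of any motivic
summand generates an ideal of $\CH(\BX)/p$ which has rational generators.
The product formula then follows by counting dimensions, and no projector
has to be computed.
\end{abstract}

\section*{Introduction}

Let $p$ be a prime and $G$ a semisimple group of inner type over an
arbitrary field $F$. A projective homogeneous $G$-variety $X$ is called
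\emph{generically split} if $G$ is split over $F(X)$. The subject of this
paper is the Chow motive of such a variety with $\zz/p$-coefficients.

For split $G$ the motive is a sum of Tate motives (B.~K\"ock \cite{Ko91}).
Among the first anisotropic cases to be understood were Pfister quadrics
(M.~Rost \cite{Ro98}) and Severi--Brauer varieties (N.~Karpenko
\cite{Ka96}). The general case was settled by V.~Petrov, N.~Semenov and
K.~Zainoulline. Extending a definition of A.~Vishik \cite{Vi05}, they
attached to $G$ a tuple $J_p(G)=(j_1,\ldots,j_r)$, with one entry for each
generator of the mod $p$ Chow ring of the split form of $G$. If
$d_1,\ldots,d_r$ are the codimensions of these generators, their result
\cite[Theorem~5.17]{PSZ} reads as follows.

\begin{mainthm}
There is an indecomposable motive $\RR_p(G)$ with Poincar\'e polynomial
$$
P(\overline{\RR_p(G)},t)=\prod_{i=1}^r\frac{1-t^{d_ip^{j_i}}}{1-t^{d_i}}
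$$
such that for every generically split projective homogeneous $G$-variety $X$
$$
\M(X;\zz/p)\simeq\bigoplus_{i\ge0}\RR_p(G)(i)^{\oplus a_i},
\quad\text{where}\quad
\sum_{i\ge0}a_it^i=\frac{P(\CH^*(\BX),t)}{P(\overline{\RR_p(G)},t)}.
$$
\end{mainthm}

The proof in \cite{PSZ} begins with the variety $\XX$ of complete flags.
It puts a filtration on the Chow ring of $\BXX\times\BXX$, finds a basis of
the rational part of the associated graded ring, and writes down matrix
units in it. These are lifted to idempotents and isomorphisms, first through
the filtration and then to $F$. A theorem on cellular fibrations carries the
result from $\XX$ to $X$.

Other approaches have appeared since. Karpenko's theory of upper motives
\cite[Theorem~3.5]{Ka13} shows that all indecomposable summands are twists
of one motive, but it does not give the Poincar\'e polynomial.
S.~Garibaldi, Petrov and Semenov \cite[\S\S3--4]{GPS} locate these summands
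by means of rational cycles; see \cite[\S7]{LSZ} for a recent version for
quotients of Chow groups. Motivic decompositions have also been translated
into decompositions of modules over Hecke-type algebras \cite{NPSZ} and of
comodules over a quotient of the Hopf algebra of the split group
\cite{PS21}. These last two theories apply to more general oriented
cohomology theories.

Our proof is based on Lemma~\ref{key}, which takes a few lines:
\emph{the ideal generated by the Chow group of a motivic summand is
generated by rational cycles}. We apply it twice. For an indecomposable
summand it provides a rational cycle, and this cycle identifies the summand
with a twist of $\RR_p(G)$. For the complement of $\RR_p(G)$ it gives,
after a dimension count,
$$
\Ch(\overline{\RR_p(G)})\simeq
\Ch(\BX)/(\text{rational cycles of positive codimension}),
$$
where $\Ch=\CH/p$. For $X=\XX$ the right-hand side is a quotient of the Chow
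ring of the split group, and a second dimension count shows that it has the
expected monomial basis.

Thus the ring of rational correspondences is never described, either
explicitly or in terms of (co)modules. The argument also does without
cellular fibrations, the freeness of $\Ch(\BXX)$ over the image of the
characteristic map, the Krull--Schmidt theorem and the structure theorem for
upper motives. Besides standard intersection theory, we quote only Rost
nilpotence and the description of the Chow ring of a split group, which is
needed to define $J_p(G)$.

Several ingredients are borrowed, although we prove them here. The
push-forward in Lemma~\ref{key} is the one used in \cite[Lemma~3.5]{GPS} for
the cycle of lowest codimension; our addition is to use it in all
codimensions and to apply the result to the complementary summand.
Proposition~\ref{summand} follows the method of \cite{Ka13} and
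\cite[Theorem~4.10]{GPS}, and the resulting formula $a_i=\dim\ChO^i(X)$ is
known from \cite[\S5]{PS10}. The coaction and the quotient ring of
Section~\ref{JINV} come from \cite[\S4]{PS21}. Lemma~\ref{lead}, with its
binomial coefficient, is a reduced form of \cite[Proposition~5.10]{PSZ}.

Section~\ref{RAT} contains the generalities on correspondences and the key
lemma. In Section~\ref{JINV} we recall the $J$-invariant and compute the
quotient ring above. The theorem is proved in Section~\ref{MDEC}, which ends
with an application and an example.

\section{Correspondences and rational cycles}\label{RAT}

In this section we fix the notation, recall two standard lemmas and prove
Lemma~\ref{key}. Our reference for Chow groups and motives is \cite{EKM}.
All motives have $\zz/p$-coefficients, and $\Ch$ is graded by codimension.

\begin{ntt}\label{setup}
As $G$ is of inner type, up to a central isogeny it is the twist of a split
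semisimple group $G_0$ by a right $G_0$-torsor $E$ over $F$. We fix any such
pair $(G_0,E)$, a split maximal torus $T$ and a Borel subgroup $B\supset T$
of $G_0$. The projective homogeneous $G$-varieties are the quotients of $E$
by parabolic subgroups of $G_0$. They are cellular over every field which
splits $G$. The \emph{variety of complete flags} $\XX=E/B$ is generically
split.

From now on $X$ and $Y$ denote generically split projective homogeneous
$G$-varieties.
\end{ntt}

\begin{ntt}\label{cell}
A bar denotes extension of scalars to an algebraic closure $\overline F$.
The image $\ChO(X)$ of $\Ch(X)\to\Ch(\BX)$ is a graded subring, whose
elements are called \emph{rational}. The same terminology applies to
$X\times Y$. Pull-backs and push-forwards along the projections preserve
rationality.

The motive of a smooth projective cellular variety $Z$ is a finite sum of
Tate motives \cite[Corollary~66.4]{EKM}. Consequently, $\Ch(Z)$ is finite
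and does not change under field extensions, the pairing
$(u,v)\mapsto\deg(uv)$ on it is non-degenerate, and the K\"unneth formula
$\Ch(Z'\times Z)=\Ch(Z')\otimes\Ch(Z)$ holds for every smooth projective
$Z'$.
\end{ntt}

\begin{ntt}
A morphism $\phi\colon\M(X)(i)\to\M(Y)(j)$ is an element of the group
$\Ch^{\dim Y+j-i}(X\times Y)$. It induces the map
$$
\phi^*\colon\Ch(\BY)\to\Ch(\BX),\qquad
\phi^*(v)=(\pr_1)_*\bigl(\overline\phi\cdot(1\times v)\bigr),
$$
which preserves rationality, and $(\psi\circ\phi)^*=\phi^*\circ\psi^*$. If
$\overline\phi=\sum u_s\times v_s$, then $\phi^*(v)=\sum\deg(v_sv)\,u_s$.
By~\ref{cell}, $\phi^*=0$ implies $\overline\phi=0$.

For a summand $N=(X,e)$ of $\M(X)$ given by an idempotent $e$, the group
$\Ch(\BN)$ is the graded subspace $\im e^*$ of $\Ch(\BX)$. The
\emph{Poincar\'e polynomial} of a graded vector space $V$ is
$P(V,t)=\sum(\dim V^i)t^i$. We put $P(\BN,t)=P(\Ch(\BN),t)$; this polynomial
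counts the Tate summands of $\BN$.
\end{ntt}

\begin{ntt}[Rost nilpotence]\label{rost}
\emph{An endomorphism $\phi$ of the motive of a projective homogeneous
variety such that $\overline\phi=0$ is nilpotent.} See
\cite[Theorem~8.2]{CGM} and, for arbitrary coefficients,
\cite[Theorem~92.4 with Remark~92.3]{EKM}.

In particular, $\Ch(\BN)\ne0$ for every non-zero summand $N$ of $\M(X)$. By
induction on $\dim\Ch(\BN)$, every summand is a finite direct sum of
indecomposable ones.
\end{ntt}

\begin{lem}[{cf.\ \cite[Corollary~2.2]{Ka13}}]\label{fitting}
Let $N$ be an indecomposable summand of $\M(X)$ and $\phi\in\End(N)$. If
$\phi^*$ fixes a non-zero element of $\Ch(\BN)$, then $\phi$ is invertible.
\end{lem}

\begin{proof}
Since $\Ch(\BN)$ is finite, $\phi$ has a positive power $\psi$ such that
$\psi^*$ is idempotent. By~\ref{rost}, for a large power $q$ of $p$ we have
$0=(\psi^2-\psi)^q=\psi^{2q}-\psi^q$. The idempotent $\psi^q$ fixes a
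non-zero cycle, so it is the identity of $N$.
\end{proof}

The next lemma is the usual generic point argument (cf.\
\cite[Lemma~1.8]{PSZ}). It is the only place where generic splitting is
used.

\begin{lem}\label{generic}
For every $v\in\Ch^n(\BY)$ there is a rational cycle of codimension $n$ on
$\BX\times\BY$ of the form
$$
\tilde v=1\times v+\sum_su_s\times v_s,
$$
where $u_s$, $v_s$ are homogeneous and $\codim v_s<n$.
\end{lem}

\begin{proof}
Since $Y_{F(X)}$ and $\BY$ are cellular, we may identify
$\Ch(Y_{F(X)})=\Ch(Y_{\overline F(\BX)})=\Ch(\BY)$. The restriction to the
generic fiber $\Ch^n(X\times Y)\to\Ch^n(Y_{F(X)})$ is surjective, as one
sees by taking closures. Choose a preimage of $v$ and extend scalars to
$\overline F$. The resulting cycle has the stated form by the K\"unneth
formula, because the restriction sends $1\times w$ to $w$ and kills
$u\times w$ if $\codim u>0$.
\end{proof}

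\begin{lem}\label{key}
Let $N=(X,e)$ be a summand of $\M(X)$ and $I$ the ideal of $\Ch(\BX)$
generated by $\Ch(\BN)$. Then $I$ is generated by homogeneous rational
cycles.
\end{lem}

\begin{proof}
Let $I'$ be the ideal generated by the homogeneous rational cycles in $I$.
We show that $e^*(v)\in I'$ for all $v\in\Ch^n(\BX)$ by induction on $n$.
Take $\tilde v$ from Lemma~\ref{generic} with $Y=X$. By the projection
formula
$$
(\pr_1)_*(\overline e\cdot\tilde v)=e^*(v)+\sum_su_s\,e^*(v_s).
$$
The left-hand side is homogeneous and rational, and the right-hand side lies
in $I$. So this cycle belongs to $I'$. The sum over $s$, which is empty for
$n=0$, belongs to $I'$ by induction. Hence $e^*(v)\in I'$.
\end{proof}

\begin{ntt}
Let $V$ be a finite-dimensional, commutative, non-negatively graded algebra
with $V^0=\zz/p$. For a graded subalgebra $A$ we denote by $A^+$ its part of
positive degree and put $V\qu A=V/A^+V$. By induction on the degree,
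homogeneous representatives of a basis of $V\qu A$ generate $V$ as an
$A$-module. Therefore
\begin{equation}\label{count}
\dim(V\qu A)\ \ge\ \frac{\dim V}{\dim A}.
\end{equation}
\end{ntt}

\section{$J$-invariant and leading monomials}\label{JINV}

The goal of this section is to compute the Poincar\'e polynomial of
$\Ch(\BXX)\qu\ChO(\XX)$ (Proposition~\ref{quot}). Motives play no role here.

\begin{ntt}\label{groth}
Let $W\to Z$ be a $B$-torsor over a smooth variety. Then \emph{the pull-back
$\Ch(Z)\to\Ch(W)$ is surjective, and its kernel is generated by the first
Chern classes of the line bundles associated with the characters of $T$}
(A.~Grothendieck \cite{Gr58}). Indeed, let $U$ be the unipotent radical of
$B$. Then $\Ch(W)=\Ch(W/U)$ by homotopy invariance. The $T$-torsor $W/U$ is
a product over $Z$ of line bundles with the zero sections removed, so the
localization sequence gives the claim.

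In particular, the ring $H=\Ch(G_0)$ does not change under field extensions.
We fix a point of $\overline E$, which identifies $\overline E$ with
$\overline{G_0}$, and obtain a surjection
$$
\pi\colon\Ch(\BXX)\to\Ch(\overline E)=H.
$$
Put $C=\pi(\ChO(\XX))$. It is a graded subring of $H$. As
$\Ch(\XX)\to\Ch(E)$ is onto, $C$ is also the image of
$\Ch(E)\to\Ch(\overline E)$. The torsor $E\to\XX$ is defined over $F$, so
$\ker\pi$ is generated by rational cycles of codimension~$1$. Hence
\begin{equation}\label{same}
\Ch(\BXX)\qu\ChO(\XX)\simeq H\qu C.
\end{equation}
\end{ntt}

\begin{ntt}
By V.~Kac \cite[Theorem~3]{Kc85} there is a presentation
$$
H=(\zz/p)[x_1,\ldots,x_r]/(x_1^{p^{k_1}},\ldots,x_r^{p^{k_r}})
$$
with $x_i$ of codimension $d_i$ and $1\le d_1\le\ldots\le d_r$. We fix one.
For a tuple $M=(m_1,\ldots,m_r)$ of non-negative integers write
$x^M=\prod x_i^{m_i}$ and $|M|=\sum d_im_i$. Let $\epsilon_i$ be the $i$-th
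unit tuple.

We put $L<M$ if $|L|<|M|$, or if $|L|=|M|$ and $l_i<m_i$ at the last
position where $L$ and $M$ differ. This is a well-ordering compatible with
addition. The monomials $x^M$ with all $m_i<p^{k_i}$ form a basis of $H$.
The \emph{leading monomial} of a non-zero element of $H$ is the greatest
basis monomial occurring in it.
\end{ntt}

\begin{dfn}[{\cite[Definition~4.6]{PSZ}}]
Let $j_i$ be the least integer $j$ with $0\le j<k_i$ such that $x_i^{p^j}$
is the leading monomial of an element of $C$, and let $j_i=k_i$ if there is
none. The tuple $J_p(G)=(j_1,\ldots,j_r)$ is the \emph{$J$-invariant} of $G$
modulo $p$.
\end{dfn}

\begin{ntt}
Apply~\ref{groth} to the $(B\times B)$-torsor
$E\times G_0\to\XX\times G_0/B$. Together with the K\"unneth formula for
$\XX\times G_0/B$ this gives $\Ch(E\times G_0)=\Ch(E)\otimes H$. So the
action $E\times G_0\to E$ induces a homomorphism of graded rings
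$\Ch(E)\to\Ch(E)\otimes H$, compatible with field extensions. Over
$\overline F$ it becomes the pull-back $\Delta\colon H\to H\otimes H$ along
the multiplication of $G_0$. It follows that
\begin{equation}\label{coact}
\Delta(C)\subset C\otimes H.
\end{equation}
\end{ntt}

\begin{lem}\label{lead}
If $x^M$ is the leading monomial of an element $c\in C$, then $p^{j_i}$
divides $m_i$ for every $i$.
\end{lem}

\begin{proof}
Call $K+L$ the \emph{weight} of $x^K\otimes x^L$. Restricting to
$G_0\times1$ and $1\times G_0$, we see that
$\Delta(x_i)-x_i\otimes1-1\otimes x_i$ lies in $H^+\otimes H^+$. This
element has codimension $d_i$, so it involves only $x_1,\ldots,x_{i-1}$, and
its terms have weight less than $\epsilon_i$. Weights add under
multiplication. Thus, if $c$ is scaled to have leading coefficient~$1$,
$$
\Delta(c)=\prod_{i=1}^r(x_i\otimes1+1\otimes x_i)^{m_i}
+(\text{terms of weight}<M).
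$$
Expand the second factor in the monomial basis:
$\Delta(c)=\sum_Lc_L\otimes x^L$. By~\eqref{coact} all $c_L$ belong to $C$.
Suppose $m_i\ne0$, write $m_i=p^sm$ with $p\nmid m$, and take
$L=M-p^s\epsilon_i$. Then
$$
c_L=\binom{p^sm}{p^s}x_i^{p^s}+(\text{smaller monomials}).
$$
The binomial coefficient is $m\ne0$ modulo $p$, because
$(1+t)^{p^sm}\equiv(1+t^{p^s})^m$. Hence $j_i\le s$ by the definition of
$j_i$.
\end{proof}

\begin{prop}\label{quot}
The monomials $x^M$ with $m_i<p^{j_i}$ for all $i$ form a basis of $H\qu C$.
Consequently,
$$
P\bigl(\Ch(\BXX)\qu\ChO(\XX),t\bigr)
=\prod_{i=1}^r\frac{1-t^{d_ip^{j_i}}}{1-t^{d_i}}.
$$
\end{prop}

\begin{proof}
Let $x^M$ be a non-zero monomial with $m_i\ge p^{j_i}$ for some $i$. Then
$j_i<k_i$, so $C^+$ contains an element with leading monomial
$x_i^{p^{j_i}}$. Multiplying it by $x^{M-p^{j_i}\epsilon_i}$, we express
$x^M$ modulo $C^+H$ through smaller monomials. By induction, the
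$\prod p^{j_i}$ monomials in the statement span $H\qu C$.

The dimension of a subspace of $H$ equals the number of leading monomials of
its elements. So $\dim C\le\prod p^{k_i-j_i}$ by Lemma~\ref{lead}, and
\eqref{count} gives $\dim(H\qu C)\ge\prod p^{j_i}$. Our spanning set is
therefore a basis. The formula follows from~\eqref{same}.
\end{proof}

\section{Motivic decompositions}\label{MDEC}

We now apply Lemma~\ref{key}, first to determine the indecomposable summands
of $\M(X)$ and then to compute their Chow groups.

\begin{dfn}
Choose a decomposition of $\M(\XX)$ into indecomposable summands. Since
$\Ch^0(\BXX)=\zz/p$, exactly one of them contains $1$ in its Chow group over
$\overline F$. We denote it by $\RR=\RR_p(G)$.
\end{dfn}

In the terminology of \cite{Ka13}, $\RR$ is the upper motive of $\XX$. The
next proposition shows in particular that its isomorphism class is
independent of the choice made.

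\begin{prop}\label{summand}
Every indecomposable summand $N$ of $\M(X)$ is isomorphic to $\RR(n)$ for
some $n\ge0$. The rational cycles in $\Ch(\BN)$ form a one-dimensional
space, which lies in codimension $n$.
\end{prop}

\begin{proof}
The lowest non-zero graded component of $\Ch(\BN)$ is also that of the ideal
which it generates. By Lemma~\ref{key} this component consists of rational
cycles. So $\Ch(\BN)$ contains non-zero homogeneous rational cycles. Let $a$
be any of them, and put $n=\codim a$.

Choose $b\in\Ch^{\dim X-n}(\BX)$ with $\deg(ab)=1$, and let $\pt$ be the
class of a point of $\BXX$. Lemma~\ref{generic} provides rational cycles
$$
(a\times1)\cdot\widetilde{\pt}\ \text{ on }\BX\times\BXX
\qquad\text{and}\qquad
\tilde b\ \text{ on }\BXX\times\BX.
$$
They come from morphisms $f\colon\M(X)\to\M(\XX)(n)$ and
$g\colon\M(\XX)(n)\to\M(X)$. For reasons of codimension, only the term
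$a\times\pt$ contributes to $f^*(1)$, and only the term $1\times b$
contributes to $g^*(a)$. Thus
$$
f^*(1)=a,\qquad g^*(a)=1.
$$
Composing with the inclusions and projections of the summands, we get
morphisms $f\colon N\to\RR(n)$ and $g\colon\RR(n)\to N$ satisfying the same
equalities. By Lemma~\ref{fitting}, both $g\circ f\in\End(N)$ and
$f\circ g\in\End(\RR(n))=\End(\RR)$ are invertible. Hence $N\simeq\RR(n)$.

It follows that $\Ch(\BN)$ vanishes in codimensions less than $n$ and is
one-dimensional in codimension $n$. In other words, $a$ spans the lowest
non-zero component of $\Ch(\BN)$. As $a$ was arbitrary, the second claim
follows.
\end{proof}

\begin{cor}\label{decomp}
We have $\M(X)\simeq\bigoplus_{i\ge0}\RR(i)^{\oplus a_i}$ with
$a_i=\dim\ChO^i(X)$. In particular,
\begin{equation}\label{product}
P(\Ch(\BX),t)=P(\ChO(X),t)\cdot P(\overline\RR,t).
\end{equation}
\end{cor}

\begin{proof}
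Write $\M(X)=\bigoplus N_s$ with $N_s$ indecomposable. The projectors
preserve rationality, so $\ChO(X)$ is the direct sum of its intersections
with the spaces $\Ch(\overline{N_s})$. Now apply Proposition~\ref{summand}
to each $N_s$.
\end{proof}

\begin{prop}\label{upper}
The graded vector spaces $\Ch(\overline\RR)$ and $\Ch(\BX)\qu\ChO(X)$ are
isomorphic.
\end{prop}

\begin{proof}
Put $V=\Ch(\BX)$ and $A=\ChO(X)$. As $a_0=1$, we can write
$\M(X)\simeq\RR\oplus N$ with $\Ch^0(\BN)=0$. The ideal generated by
$\Ch(\BN)$ lies in $V^+$, so by Lemma~\ref{key} it is generated by elements
of $A^+$. Thus $\Ch(\BN)$ maps to zero in $V\qu A$, and the map
$\Ch(\overline\RR)\to V\qu A$ is surjective. It is bijective because, by
\eqref{product} at $t=1$ and by~\eqref{count},
\[
\dim\Ch(\overline\RR)=\frac{\dim V}{\dim A}\le\dim(V\qu A).\qedhere
\]
\end{proof}

We arrive at the theorem stated in the introduction.

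\begin{thm}\label{main}
Let $G$ be a semisimple group of inner type over a field $F$, $p$ a prime
and $J_p(G)=(j_1,\ldots,j_r)$. The motive $\RR_p(G)$ is indecomposable, and
$$
P(\overline{\RR_p(G)},t)=\prod_{i=1}^r\frac{1-t^{d_ip^{j_i}}}{1-t^{d_i}}.
$$
For every generically split projective homogeneous $G$-variety $X$ we have
$$
\M(X;\zz/p)\simeq\bigoplus_{i\ge0}\RR_p(G)(i)^{\oplus a_i},
\quad\text{where}\quad
\sum_{i\ge0}a_it^i=\frac{P(\CH^*(\BX),t)}{P(\overline{\RR_p(G)},t)}.
$$
\end{thm}

\begin{proof}
The motive $\RR_p(G)$ is indecomposable by definition. Its Poincar\'e
polynomial is given by Proposition~\ref{upper} for $X=\XX$ and
Proposition~\ref{quot}. The rest is Corollary~\ref{decomp}, since
$\CH^i(\BX)$ is a free abelian group of rank $\dim\Ch^i(\BX)$.
\end{proof}

Comparing the degrees of the polynomials in~\eqref{product}, we recover the
following fact (cf.\ \cite[\S6]{PSZ}).

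\begin{cor}
The least dimension of a non-zero homogeneous cycle in $\ChO(X)$ is
$\sum_id_i(p^{j_i}-1)$. In particular, $X$ has a zero-cycle of degree prime
to $p$ if and only if $J_p(G)=(0,\ldots,0)$.\qed
\end{cor}

\begin{ex}
Let $p=2$ and let $X$ be an anisotropic Pfister quadric of dimension $2m>0$.
It is generically split. A basis of $\Ch(\BX)$ is formed by the powers $h^i$
of the hyperplane class and the classes $l_i$ of $i$-dimensional linear
subspaces, $0\le i\le m$. A homogeneous rational cycle involving $l_i$,
multiplied by $h^i$, would give a zero-cycle of odd degree, contrary to
Springer's theorem. So $1,h,\ldots,h^m$ is a basis of $\ChO(X)$, and
Corollary~\ref{decomp} yields Rost's decomposition \cite{Ro98} modulo $2$:
$$
\M(X;\zz/2)\simeq\bigoplus_{i=0}^m\RR(i),\qquad P(\overline\RR,t)=1+t^m.
$$
\end{ex}

\begin{thebibliography}{NPSZ}

\bibitem[CGM]{CGM}
V.~Chernousov, S.~Gille, A.~Merkurjev.
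Motivic decomposition of isotropic projective homogeneous varieties.
\emph{Duke Math. J.} 126 (2005), 137--159.

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev.
\emph{The algebraic and geometric theory of quadratic forms}.
AMS Colloquium Publications 56, 2008.

\bibitem[GPS]{GPS}
S.~Garibaldi, V.~Petrov, N.~Semenov.
Shells of twisted flag varieties and the Rost invariant.
\emph{Duke Math. J.} 165 (2016), 285--339; arXiv:1012.2451.

\bibitem[Gr58]{Gr58}
A.~Grothendieck.
Torsion homologique et sections rationnelles.
In \emph{Anneaux de Chow et applications}, S\'eminaire C.~Chevalley, 1958.

\bibitem[Kc85]{Kc85}
V.~Kac.
Torsion in cohomology of compact Lie groups and Chow rings of reductive
algebraic groups.
\emph{Invent. Math.} 80 (1985), 69--79.

\bibitem[Ka96]{Ka96}
N.~Karpenko.
Grothendieck Chow motives of Severi--Brauer varieties.
\emph{St.~Petersburg Math. J.} 7 (1996), 649--661.

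\bibitem[Ka13]{Ka13}
N.~Karpenko.
Upper motives of algebraic groups and incompressibility of Severi--Brauer
varieties.
\emph{J. Reine Angew. Math.} 677 (2013), 179--198; arXiv:0904.2844.

\bibitem[Ko91]{Ko91}
B.~K\"ock.
Chow motif and higher Chow theory of $G/P$.
\emph{Manuscripta Math.} 70 (1991), 363--372.

\bibitem[LSZ]{LSZ}
A.~Lavrenov, P.~Sechin, M.~Zhykhovich.
On the quadratic forms from $I^n$ and virtual Pfister neighbours, and their
$J$-invariant.
Preprint, 2026; arXiv:2612.37136.

\bibitem[NPSZ]{NPSZ}
A.~Neshitov, V.~Petrov, N.~Semenov, K.~Zainoulline.
Motivic decompositions of twisted flag varieties and representations of
Hecke-type algebras.
\emph{Adv. Math.} 340 (2018), 791--818; arXiv:1505.07083.

\bibitem[PS10]{PS10}
V.~Petrov, N.~Semenov.
Generically split projective homogeneous varieties.
\emph{Duke Math. J.} 152 (2010), 155--173.

\bibitem[PS21]{PS21}
V.~Petrov, N.~Semenov.
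Hopf-theoretic approach to motives of twisted flag varieties.
\emph{Compos. Math.} 157 (2021), 963--996; arXiv:1908.08770.

\bibitem[PSZ]{PSZ}
V.~Petrov, N.~Semenov, K.~Zainoulline.
$J$-invariant of linear algebraic groups.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 41 (2008), 1023--1053;
arXiv:math/0607476.

\bibitem[Ro98]{Ro98}
M.~Rost.
The motive of a Pfister form.
Preprint, 1998.

\bibitem[Vi05]{Vi05}
A.~Vishik.
On the Chow groups of quadratic Grassmannians.
\emph{Doc. Math.} 10 (2005), 111--130.

\end{thebibliography}

\end{document}
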